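\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bR{\mathbb R}\def\bZ{\mathbb Z}\def\bE{\mathbb E}\def\bP{\mathbb P}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cG{\mathcal G}\def\cI{\mathcal I}\def\cJ{\mathcal J}
\def\ph{\varphi}\def\eps{\varepsilon}\def\one{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{The ground state energy and the momentum distribution\\ of the hard sphere Bose liquid in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bosonic hard spheres in dimension $d$ at packing fraction $2^{-d}\gamma$, with $0<\gamma<1/8$ fixed. At this density the interaction removes a macroscopic fraction of the particles from the condensate. We compute the ground state energy and the momentum distribution in the limit $d\to\infty$, uniformly in the volume. The energy per particle is $\gamma d^2(1+o(1))$. The law of $|p|^2/d^2$ converges to an explicit compound Poisson distribution. It has an atom of mass $e^{-2\gamma}$ at the origin, separated by a gap from the rest of its support.
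\end{abstract}

\section{Introduction}

Even at zero temperature, most atoms of liquid helium lie outside the Bose--Einstein condensate. Penrose and Onsager \cite{PO} explained this by treating the atoms as hard spheres and replacing the ground state by a product of pair functions. Such products, named after Jastrow \cite{J}, have since been the standard description of Bose liquids. It is an old problem to derive their predictions from the Schr\"odinger equation when the depletion of the condensate is not small.

Rigorous asymptotic results on hard spheres concern the dilute limit, where the depletion vanishes. In three dimensions the leading term of the energy is due to Dyson \cite{D} and to Lieb and Yngvason \cite{LY}, and the Lee--Huang--Yang correction was established in \cite{FS,BBCOS}. Condensation in the thermodynamic limit and Bogoliubov's momentum distribution are the subject of the recent preprints \cite{O1,O2}, again at low density. The leading term of the energy in every fixed dimension $d>3$ was obtained by Aaen \cite{A}.

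For classical liquids, a solvable regime beyond low density is found by letting the dimension tend to infinity \cite{FRW,FP,PZ}. Quantum hard spheres have been studied in this limit in \cite{WBBGS}, for distinguishable particles at positive temperature, by a formal truncation of the virial series. Here we treat the bosonic ground state rigorously.

We consider $N$ spheres of diameter one in the torus $\Lambda=(\bR/L\bZ)^d$. A \emph{state} is a normalized symmetric function $\Psi\in H^1(\Lambda^N)$ which vanishes whenever $|x_i-x_j|\le1$ for some $i\ne j$. Its energy and the ground state energy are
\[
\cE(\Psi)=\sum_{j=1}^N\|\nabla_{x_j}\Psi\|^2,\qquad E_N=\inf_\Psi\cE(\Psi).
\]
For $p\in(2\pi/L)\bZ^d$, let $n_p$ be the expected number of particles with momentum $p$ in the state $\Psi$. With $V_d$ the volume of the unit ball, we fix the density $\rho=N/L^d$ through
\begin{equation}\label{eq:gamma}
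\rho V_d=\gamma .
\end{equation}
The packing fraction is then $2^{-d}\gamma$. In this scaling, a particle has of order one neighbors within the range of the two-body correlations. We prove the following.

\begin{theorem}\label{thm:main}
Fix $0<\gamma<1/8$. For every $d$, choose $N$ and $L\ge10$ arbitrarily, subject to \eqref{eq:gamma}. Then, as $d\to\infty$,
\begin{equation}\label{eq:EN}
E_N=Nd^2\,(\gamma+o(1)).
\end{equation}
Moreover, for every sequence of states with $\cE(\Psi)=Nd^2(\gamma+o(1))$ and every $S>0$,
\begin{equation}\label{eq:mom}
\lim_{d\to\infty}\frac1N\sum_p n_p\,e^{-S|p|^2/d^2}
=\exp\Big(-\frac{\gamma}{2\pi}\int_\bR\frac{1-e^{-S(t^2+1/4)}}{(t^2+1/4)^2}\,dt\Big).
\end{equation}
In particular, for every $0<\theta\le1/2$,
\begin{equation}\label{eq:atom}
\lim_{d\to\infty}\frac1N\sum_{|p|\le\theta d}n_p=e^{-2\gamma}.
\end{equation}
\end{theorem}

\medskip
{\it Remarks.}
\begin{enumerate}[i)]
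\item Since $N$ is arbitrary, the convergence is uniform in the volume. In particular, the thermodynamic limit can be taken before $d\to\infty$. The proof gives no rate of convergence.

\item In fixed dimension, \cite{A} gives the energy per particle $d(d-2)\gamma$ as $\gamma\to0$. The relative error in the lower bound there is $C_d\gamma^{\alpha}$, with $\alpha=(d-2)/(d^2+2d+2)$. By \eqref{eq:EN}, the linear law becomes exact at fixed $\gamma$, although by \eqref{eq:atom} condensation is not complete.

\item Let $f(x)=(1-|x|^{2-d})_+$ be the zero energy scattering solution. Then $\rho\int(1-f)^2\to2\gamma$. Thus \eqref{eq:atom} is the value $\exp(-\rho\int(1-f)^2)$ suggested by the leading cluster integral in the argument of \cite{PO}, with $f$ in place of the step function used there. Bogoliubov theory only captures the first order, $1-2\gamma$.

\item The theorem resolves momenta on their natural scale $d$. It implies $\limsup n_0/N\le e^{-2\gamma}$. We do not prove that the particles counted in \eqref{eq:atom} occupy the single mode $p=0$.

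\item We do not expect $1/8$ to be optimal, but removing the restriction on $\gamma$ would determine the exponential rate of the maximal sphere packing density $\mathfrak d_d$. Indeed, suppose that $2^d\mathfrak d_d\ge2\gamma R^d$ for some $R>1$ and infinitely many $d$. Then large tori contain $N$ points at mutual distance at least $R$. Confining one particle to the ball of radius $(R-1)/2$ around each point costs $(1+o(1))d^2/(R-1)^2$ per particle, so \eqref{eq:EN} forces $\gamma\le(R-1)^{-2}$. Validity of \eqref{eq:EN} for all $\gamma$ would therefore give $\mathfrak d_d=2^{-d+o(d)}$. This is open, see \cite{K,Z} for recent bounds, and it is conjectured to be false in \cite{TS}.
\end{enumerate}

The proof reveals the particles one at a time and follows the conditional density of the last one. Each step increases its kinetic energy by the energy of a two-body scattering problem, weighted by the current conditional density. No three-body terms appear. Controlling correlations through entropy increments in this way is the idea behind the pinning lemma of \cite{M,RT}; we apply it also to the kinetic energy.

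Two difficulties are specific to high dimensions. The first is that the conditional density could concentrate on a very thin set, as it does in a crystal. We replace its square root by a subsolution of the Helmholtz equation, obtained from an obstacle problem. The discarded mass carries a kinetic energy close to $d^2/4$ per particle, or more. This exceeds the chemical potential $2\gamma d^2$ when $\gamma<1/8$.

The second difficulty is that the weight in the two-body problem varies on the same scale as the scattering solution. Dyson's radial argument \cite{D} applies only along rays on which the weight is almost constant. We show that there are enough such rays by combining two facts. Averaging over the unit ball is positive definite up to an exponentially small error, a phenomenon exploited in \cite{FP,OV}. Moreover, suitable pair counts are almost log-convex in the radius; we prove this by an energy increment argument in the spirit of \cite{FK}.

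Once the energy is known, all these inequalities are saturated. This identifies the local environment of a particle, and a Poincar\'e inequality then shows that its wave function is locally a Jastrow product.

Section~\ref{sec:cond} constructs the modified conditional densities, and Section~\ref{sec:two} solves the weighted two-body problem. Section~\ref{sec:UB} contains the upper bound. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}. The estimates on ball averages are shown in Appendix~\ref{app}.

\section{The Truncated Conditional Densities}\label{sec:cond}

We fix $\beta\in(2\gamma,1/4)$ and set $\lambda=\beta d^2$. The dimension is always assumed large. Errors $o(1)$ refer to $d\to\infty$ with all auxiliary parameters fixed, and they are uniform in $N$.

Functions on $\Lambda$ are identified with periodic functions on $\bR^d$. The symbols $\fint$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to normalized Lebesgue measure on $\Lambda$ or $\Lambda^N$. In an expression like $\fint dx\int dy\int dw$, the first variable runs over $\Lambda$ and the others over $\bR^d$. Our integrands are invariant under simultaneous translations by $L\bZ^d$, so any variable can be taken first.

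We write $U$ for a standard Gaussian vector in $\bR^d$ and $g_s$ for the density of $\sqrt s\,U$. We set
\[
r_h=e^{h/d},\qquad k_h(z)=\frac{\one(|z|\le r_h)}{e^hV_d},\qquad P_hu=k_h*u,\qquad F(h)=(1-e^{-h})_+ .
\]
The function $F$ is the limit of the scattering solution in the variable $h=d\log|x|$. For $s=S/d^2$ and $|z|\le2$ we have $\bE\big||z+\sqrt sU|^2-|z|^2\big|\le(4\sqrt S+S)/d$. Hence, for fixed $0\le h<h'$,
\begin{equation}\label{eq:move}
\bP\big(|z+\sqrt s\,U|>r_{h'}\big)\le\frac{4\sqrt S+S}{h'-h}\qquad\text{if }|z|\le r_h .
\end{equation}
We will also use the Gaussian logarithmic Sobolev inequality \cite{G}, integrated over the center $w$ of the Gaussian. For $a=\ph^2$, it reads
\begin{equation}\label{eq:LSI}
\fint dx\int dw\;a(x)g_s(x-w)\log\frac{a(x)}{(g_s*a)(w)}\le2s\|\nabla\ph\|^2 .
\end{equation}
The next lemma is proven in Appendix~\ref{app}.

\begin{lemma}\label{lm:ball}
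There are $c>0$ and $\tau=\tau_d$, with $1\le\tau^2\le C(e/2)^{d/2}$, such that the following holds.
\begin{enumerate}[i)]
\item If $\|u\|\le1$ and $u_<$ is the projection of $u$ onto momenta $|p|^2\le\lambda$, then
\[
\|u_<\|^2\le e^{-cd}\big(\tau^2\langle u,P_0u\rangle+1\big).
\]
\item Let $0\le b\le a\le\tau^2$, with $\fint a\le1$ and $\langle a,P_0a\rangle\le C_0$. Set $\sigma(b)=|\langle b,P_0b\rangle-(\fint b)^2|^{1/2}$. Then, for fixed $0\le h\le h'$ and all $s\ge0$ (where $g_0*b=b$),
\begin{gather}
\Big(\fint b\Big)^2-o(1)\le\langle g_s*b,P_{h'}b\rangle\le\langle b,P_hb\rangle+o(1),\label{eq:pd}\\
\fint a\,\Big|P_hb-\fint b\Big|\le C\sigma(b)+o(1),\label{eq:flat}
\end{gather}
and, if $h>0$,
\begin{equation}\label{eq:tensor}
\fint dx\;a(x)\Big\|\int z\otimes z\;k_h(z)\,b(x-z)\,dz\Big\|_{\rm op}\le\frac{C\sigma(b)}h+o(1).
\end{equation}
Here $C$ depends only on $C_0$.
\end{enumerate}
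\end{lemma}

Let $Q(u)=\|\nabla u\|^2-\lambda\|u\|^2$. We call $0\le\ph\in H^1(\Lambda)$ a \emph{subsolution} if $-\Delta\ph\le\lambda\ph$ in the weak sense. Equivalently, $\ph\le e^{t(\lambda+\Delta)}\ph$ for all $t>0$, as one sees by differentiating in $t$. Subsolutions satisfy $\|\nabla\ph\|^2\le\lambda\|\ph\|^2$.

\begin{lemma}\label{lm:sub}
\begin{enumerate}[a)]
\item Let $\psi\ge0$ be a random function with $\bE\|\psi\|_{H^1}^2<\infty$. Then $\ph=(\bE\psi^2)^{1/2}$ belongs to $H^1$ and, with the convention $0/0=0$,
\[
\bE\|\nabla\psi\|^2=\|\nabla\ph\|^2+\bE\big\|\nabla\psi-(\psi/\ph)\nabla\ph\big\|^2 .
\]
If $\psi$ is almost surely a subsolution, so is $\ph$.
\item For every $0\le u\in H^1(\Lambda)$ there is a subsolution $\ph\le u$ with $Q(\ph)\le Q(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $|\nabla(\ph^2+t)^{1/2}|^2\le\bE|\nabla\psi|^2$ for all $t>0$, so $\ph\in H^1$. The identity follows by expanding the square, since $\ph\nabla\ph=\bE\,\psi\nabla\psi$. The inequality $\psi\le e^{t(\lambda+\Delta)}\psi$ passes to $\ph$ by Minkowski's inequality.

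For b), let $\ph$ minimize $Q$ on $\{0\le\ph\le u\}$; a minimizer exists by Rellich's theorem. For $0\le\eta\in H^1$ and $t>0$,
\[
Q(\ph)\le Q((\ph-t\eta)_+)=Q(\ph-t\eta)-Q((\ph-t\eta)_-)\le Q(\ph-t\eta)+\lambda t^2\|\eta\|^2 .
\]
The first order in $t$ gives $\langle\nabla\ph,\nabla\eta\rangle\le\lambda\langle\ph,\eta\rangle$.
\end{proof}

Given a state $\Psi$, we regard $x_1,\dots,x_N$ as random points with density $|\Psi|^2$. Let $\cF_n$ be generated by $x_1,\dots,x_n$, and let $p_n$ be the conditional density of $x_N$ given $\cF_n$, so that $\fint p_n=1$. By symmetry, $p_n$ is also the conditional density of $x_{n+1}$. The sequence $p_n$ is a martingale, and $p_{n+1}$ vanishes on the unit ball around $x_{n+1}$.

\begin{prop}\label{prop:trunc}
Let $\cE(\Psi)\le Nd^2$. There are $m=(1-o(1))N<N$ and subsolutions $\ph_0,\dots,\ph_m$ such that $a_n=\ph_n^2$ is a martingale with $a_n\le\min(p_n,\tau^2)$. With $\mu=\bE\fint a_n$, they satisfy
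\begin{gather}
\frac{\cE(\Psi)}N\ge\sum_{n<m}\bE\Big\|\nabla\ph_{n+1}-\frac{\ph_{n+1}}{\ph_n}\nabla\ph_n\Big\|^2+\lambda(1-\mu)-o(d^2),\label{eq:kin}\\
\sum_{n<m}\bE\|\ph_{n+1}-\ph_n\|^2=o(d^2).\label{eq:hell}
\end{gather}
\end{prop}

\begin{proof}
We first bound the entropy. Divide $\Lambda$ into $M$ equal cubes of side $\ell\in[\frac1{4\sqrt d},\frac1{2\sqrt d}]$. Each contains at most one particle. By symmetry, every product of $N$ cubes therefore has probability at most $1/N!$. On such a product the logarithmic Sobolev inequality holds with constant $C\ell^2$, by tensorization from an interval. Since $M/N=V_d/(\gamma\ell^d)\le C^d$, we obtain
\[
\fint|\Psi|^2\log|\Psi|^2\le C\ell^2\cE(\Psi)+\log(M^N/N!)\le CNd .
\]
By the chain rule, the left side equals $\sum_{n<N}s_n$, where $s_n=\bE\fint p_n\log p_n\ge0$.

For a non-negative martingale $b_n$, the inequality $t\log t-t+1\ge(\sqrt t-1)^2$ gives
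\begin{equation}\label{eq:incr}
\bE\fint b_{n+1}\log b_{n+1}-\bE\fint b_n\log b_n\ge\bE\big\|\sqrt{b_{n+1}}-\sqrt{b_n}\big\|^2 .
\end{equation}
Thus $s_n$ increases, and $s_n\le CNd/(N-n)$. Keeping only the unit ball around $x_{n+1}$ on the right side, and using $V_d/L^d=\gamma/N$, we also get
\[
s_{n+1}-s_n\ge\frac\gamma N\,\bE\langle p_n,P_0p_n\rangle .
\]
Hence there is $m$, with $d^{-1/4}\le1-m/N\le2d^{-1/4}$, such that
\begin{equation}\label{eq:choicem}
s_m\le Cd^{5/4},\qquad\bE\langle p_m,P_0p_m\rangle\le Cd^{3/2}.
\end{equation}

Let $\vartheta(t)$ be $0$ for $t\le\tau/d$, $\pi/2$ for $t\ge\tau$, and linear in $\log t$ in between. Put $u=\sqrt{p_m}\cos\vartheta(\sqrt{p_m})$ and $v=\sqrt{p_m}\sin\vartheta(\sqrt{p_m})$. Then
\[
Q(u)+Q(v)\le Q(\sqrt{p_m})+C(\log d)^{-2}\|\nabla\sqrt{p_m}\|^2 .
\]
We have $v\le d\,p_m/\tau$. Lemma~\ref{lm:ball} i) and \eqref{eq:choicem} therefore give $\bE Q(v)\ge-\lambda\bE\|v_<\|^2=-o(1)$. Moreover, $\bE\|\nabla\sqrt{p_m}\|^2\le\cE(\Psi)/N$ by Lemma~\ref{lm:sub} a).

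Let $\ph_m\le u$ be a subsolution from Lemma~\ref{lm:sub} b). A standard measurable selection of the minimizer makes it $\cF_m$-measurable. Since $u\le\min(\sqrt{p_m},\tau)$, the same bound holds for $\ph_m$, and
\[
\bE\|\nabla\ph_m\|^2-\lambda\bE\|\ph_m\|^2\le\cE(\Psi)/N-\lambda+o(d^2).
\]
Set $a_n=\bE[\ph_m^2\,|\,\cF_n]$. By Lemma~\ref{lm:sub} a), each $\ph_n$ is a subsolution and \eqref{eq:kin} holds. Finally, \eqref{eq:incr} and $t\log t\ge-1/e$ bound the left side of \eqref{eq:hell} by $s_m+2/e$.
\end{proof}

\section{The Weighted Two-Body Problem}\label{sec:two}

We now study a single term in \eqref{eq:kin}. Let $\ph$ be a subsolution with $\ph\le\tau$ and $\|\ph\|\le1$, and put $a=\ph^2$. Let $0\le\psi(x,y)\le\tau$ be such that, for almost every $y$ with $a(y)>0$, the function $\psi(\cdot,y)$ lies in $H^1(\Lambda)$ and vanishes both on the unit ball around $y$ and on $\{\ph=0\}$. Below, $\ph$ is evaluated at $x$ and gradients act on $x$. We define
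\[
D=\nabla\psi-\frac\psi\ph\nabla\ph,\qquad\int(\cdots)\,d\pi=\frac1{V_d}\fint dy\;a(y)\int_{|x-y|\le2}(\cdots)\,dx ,
\]
\[
\cA=\frac1{d^2}\int|D|^2d\pi,\qquad\cB=\frac1{d^2}\int(\psi-\ph)^2d\pi .
\]

\begin{prop}\label{prop:two}
\begin{enumerate}[a)]
\item Uniformly in $\ph$ and $\psi$, we have $\cA+\cB\ge(\fint a)^2-o(1)$.
\item Suppose that $\cA\le1+o(1)$, $\cB=o(1)$ and $\fint a=1-o(1)$. Then, for every $\vartheta\in C_c(\bR)$ and $K_0\ge1$,
\begin{gather}
\fint dx\,\Big|\frac1{V_d}\int\vartheta(d\log|x-y|)\,\psi^2a(y)\,dy-a(x)\int\vartheta F^2e^hdh\Big|=o(1),\label{eq:b1}\\
\fint dx\,\Big\|\frac1{V_d}\int_{|x-y|\le r_{K_0}}(x-y)\otimes(x-y)\,\psi^2a(y)\,dy\Big\|_{\rm op}=o(1).\label{eq:b2}
\end{gather}
\end{enumerate}
\end{prop}

The proof needs two lemmas, which are shown in the subsections below. The first one is a stable version of Dyson's estimate on a single ray.

\begin{lemma}\label{lm:ray}
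Let $0\le K_0\le K-1$. Let $\xi,u$ be locally absolutely continuous on $(-\infty,K]$, with $u=0$ on $(-\infty,0]$, and set
\[
Y=\int_{-\infty}^0\xi^2e^hdh,\qquad Z=\int_{-\infty}^K\big(\xi'^2+e^{-K}(\xi-u)^2\big)e^hdh .
\]
Then, with an absolute constant $C$,
\begin{align*}
\int_0^Ku'^2e^hdh&\ge Y+\frac{e^{-K_0}}2\int_0^{K_0}(u-F\xi)^2e^hdh-C(\sqrt{YZ}+Z),\\
e^{-K_0}\int_{-\infty}^{K_0}\xi^2e^hdh&\ge Y-C\sqrt{YZ}.
\end{align*}
\end{lemma}

The second lemma strengthens the lower bound in \eqref{eq:pd}. The bound survives if we count only pairs for which $x-y$ is almost orthogonal to a few prescribed directions, which may depend on $x$ in any way.

\begin{lemma}\label{lm:iso}
Fix $C_0,A,\delta>0$. Let $a$ be as above, with $\langle a,P_0a\rangle\le C_0$, and let $0\le b\le a$. For every $x\in\Lambda$, let $M_x$ be a random positive semidefinite matrix with $\tr M_x\le A$, whose law is measurable in $x$. Then
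\[
\fint dx\int dy\;k_0(x-y)\,b(x)b(y)\;\bP\big[(x-y)\cdot M_x(x-y)\le\delta\big]\ge\Big(\fint b\Big)^2-o(1).
\]
\end{lemma}

\begin{proof}[Proof of Prop.~\ref{prop:two}]
We may assume that $a\not\equiv0$ and $\cA+\cB\le2$.

\smallskip
{\it Step 1: a Hardy inequality.} Fix $R\in(1,2)$ with $4\beta R^2<1$, and let $f$ be one of the functions $f_\pm=(\psi-\ph)_\pm$. Then $\nabla f-(f/\ph)\nabla\ph=\pm D\,\one(f>0)$. For fixed $y$, let $\zeta$ be a Lipschitz function supported in $|x-y|\le R$. We test $-\Delta\ph\le\lambda\ph$ with $(\zeta f)^2/(\ph+t)$ and let $t\to0$. Dominated convergence gives
\[
\int|\nabla(\zeta f)|^2dx-\lambda\int(\zeta f)^2dx\le\int\Big|\nabla(\zeta f)-\frac{\zeta f}\ph\nabla\ph\Big|^2dx .
\]
By Hardy's inequality, the first term is at least $(d-2)^2(2R)^{-2}\int(\zeta f)^2$. The choice of $R$ yields
\begin{equation}\label{eq:hardy}
\int\zeta^2f_\pm^2\,d\pi\le\frac C{d^2}\int\Big(\zeta^2|D|^2\one(f_\pm>0)+|\nabla\zeta|^2f_\pm^2\Big)d\pi .
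\end{equation}
Let $\zeta_0$ be such a cutoff, with $0\le\zeta_0\le1$, $|\nabla\zeta_0|\le C$, and $\zeta_0=1$ for $|x-y|\le(1+R)/2$. Since $\psi=0$ for $|x-y|\le1$, we find
\begin{equation}\label{eq:apriori}
\langle a,P_0a\rangle\le\int\zeta_0^2(\psi-\ph)^2d\pi\le C(\cA+\cB)\le C .
\end{equation}
In particular, Lemma~\ref{lm:ball} ii) and Lemma~\ref{lm:iso} apply.

\smallskip
{\it Step 2: selection of rays.} Fix $\eta\in(0,1)$ and $K_0\ge1$. The parameters $K,S,K_1,\delta,A$ will be chosen below. With $s=S/d^2$, we set
\[
\bar a=g_s*a,\qquad M(w)=\frac{g_s*(\nabla\ph\otimes\nabla\ph)(w)}{d^2\,\bar a(w)},
\]
\[
\cG=\big\{(w,y):\ \tr M(w)\le A,\ \ (w-y)\cdot M(w)(w-y)\le2\delta,\ \ |w-y|\le r_{K_1}\big\}.
\]
We also define $\chi(x,y)\ge0$ by $\chi^2=\int g_s(x-w)\one_{\cG^c}(w,y)\,dw$. By Cauchy--Schwarz, $|\nabla\chi|^2\le1/(4s)$.

For $(w,y)\in\cG$ and a unit vector $e$, we apply Lemma~\ref{lm:ray} on the ray $x=y+r_he$ to
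\[
\xi=\ph\,g_s(x-w)^{1/2},\qquad u=\min(\psi,\ph)\,g_s(x-w)^{1/2}.
\]
Here $\partial_h=d^{-1}(x-y)\cdot\nabla$ and $dx=V_de^hdh\,de$, with $de$ the uniform probability measure on the sphere. We integrate the resulting inequalities over $e$ and over $(w,y)\in\cG$, with weight $a(y)$. From now on $Y$ and $Z$ denote the integrated quantities; the term $\sqrt{YZ}$ is handled by Cauchy--Schwarz. Thus
\[
Y=\int_{|x-y|\le1}(1-\chi^2)\,a(x)\,d\pi\le C .
\]

To bound $Y$ from below, let $b(x)=a(x)\,\bP[\tr M(x+\sqrt sU)\le A]$. Since $\fint\bar a\tr M\le1$, we have $\fint(a-b)\le1/A$. We apply Lemma~\ref{lm:iso} with $M_x=M(x+\sqrt sU)$, conditioned to have trace at most $A$. If $\tr M(w)\le A$ and $|x-w|\le d^{-1/4}$, then $(x-y)\cdot M(w)(x-y)\le\delta$ implies the second condition in $\cG$. The third condition is controlled by \eqref{eq:move}. For $S\ge1$ we obtain
\begin{equation}\label{eq:Y}
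Y\ge\Big(\fint a\Big)^2-\frac2A-\frac{CS}{K_1}-o(1).
\end{equation}

Next we bound $Z$. By \eqref{eq:apriori}, the term containing $\xi-u$ is at most $Ce^{-K}$. For the other term we use
\[
|(x-y)\cdot\nabla\xi|^2\le3g_s(x-w)\Big[|(w-y)\cdot\nabla\ph|^2+|x-w|^2|\nabla\ph|^2+a(x)\frac{((x-y)\cdot(x-w))^2}{4s^2}\Big].
\]
In the first term we drop the restriction $|x-y|\le r_K$ and integrate over $x$. By the definition of $\cG$ and by \eqref{eq:pd}, its contribution is at most $6\delta e^{K_1}\langle\bar a,P_{K_1}a\rangle\le C\delta e^{K_1}$. In the same way, the region $|x-w|\le d^{-1/4}$ contributes at most $CAe^{K_1}d^{-1/2}$ to the second term. The complementary region contributes $o(1)$, because $a(y)\le\tau^2$ and the Gaussian tail is smaller than every exponential in $d$. In the third term we integrate over $w$ first, and get at most $Ce^K\langle a,P_Ka\rangle/S$. Hence
\begin{equation}\label{eq:Z}
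Z\le C\big(e^{-K}+e^K/S+\delta e^{K_1}\big)+o(1).
\end{equation}

\smallskip
{\it Step 3: proof of a).} We have $|u'|\le|\xi'|+r_Kd^{-1}g_s(x-w)^{1/2}|D|\one(\psi<\ph)$. The integrated left side of the first inequality in Lemma~\ref{lm:ray} is therefore at most $(r_K\cA_\cG^{1/2}+Z^{1/2})^2$, where
\[
\cA_\cG=\frac1{d^2}\int(1-\chi^2)\,|D|^2\,\one(\psi<\ph)\,d\pi\le\cA .
\]
We choose $K$, then $S\ge1/\eta$, then $K_1$ large, and finally $\delta$ small and $A$ large. By \eqref{eq:Y} and \eqref{eq:Z}, we can arrange that $Y\ge(\fint a)^2-\eta$ and
\begin{gather}
\cA_\cG\ge Y+\frac{e^{-K_0}}2\int_{|x-y|\le r_{K_0}}(1-\chi^2)\big(\min(\psi,\ph)-F\ph\big)^2d\pi-\eta,\label{eq:AG}\\
e^{-K_0}\int_{|x-y|\le r_{K_0}}(1-\chi^2)\,a(x)\,d\pi\ge Y-\eta ,\label{eq:mass}
\end{gather}
for large $d$, where $F=F(d\log|x-y|)$. Since $\eta$ is arbitrary, this proves a).

\smallskip
{\it Step 4: proof of b).} Now \eqref{eq:AG} implies $|Y-1|\le C\eta$ and $\cA-\cA_\cG\le C\eta$. We use \eqref{eq:hardy} for $f_+$ with $\zeta=\zeta_0$, and for $f_-$ with $\zeta=\zeta_0\chi$. With $|\nabla\chi|^2\le\eta d^2$, \eqref{eq:apriori} and $\cB=o(1)$, we obtain
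\[
\int\zeta_0^2f_+^2\,d\pi\le C\eta,\qquad\langle a,P_0a\rangle-Y=\int_{|x-y|\le1}\chi^2f_-^2\,d\pi\le C\eta .
\]
The second bound, \eqref{eq:pd} and \eqref{eq:mass} give $\int_{|x-y|\le r_{K_0}}\chi^2a(x)\,d\pi\le Ce^{K_0}\eta$. We combine these estimates with \eqref{eq:AG}, and let $\eta\to0$ after $d\to\infty$. The result is
\[
\sigma(a)=o(1),\qquad\int_{|x-y|\le r_{K_0}}(\psi-F\ph)^2d\pi=o(1),
\]
for every $K_0$. We may therefore replace $\psi^2$ by $F^2a(x)$ in \eqref{eq:b1} and \eqref{eq:b2}. Then \eqref{eq:b2} follows from \eqref{eq:tensor}. Eq.~\eqref{eq:b1} follows from \eqref{eq:flat}, after approximating $\vartheta F^2$ uniformly by step functions supported in a fixed interval $[0,K_0]$.
\end{proof}

\subsection{The estimate on a ray}

\begin{proof}[Proof of Lemma~\ref{lm:ray}]
Let $c=\xi(0)$. The Hardy inequality $\int_{-\infty}^0(\xi-c)^2e^h\le4\int_{-\infty}^0\xi'^2e^h$ gives $\big||c|-\sqrt Y\big|\le2\sqrt Z$. By Cauchy--Schwarz, $|\xi-c|\le\sqrt Z$ on $[0,K]$. These two bounds imply the second claim.

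For the first claim, pick $h_1\in[K-1,K]$ with $(\xi-u)^2(h_1)\le eZ$. Since $F'e^h=1$ for $h>0$,
\[
I:=\int_0^{h_1}(u'-cF')^2e^h\le\int_0^Ku'^2e^h-2c\,u(h_1)+c^2\le\int_0^Ku'^2e^h-Y+C(\sqrt{YZ}+Z).
\]
On $[0,K_0]$ we have $(u-cF)^2\le I$ by Cauchy--Schwarz, and hence $(u-F\xi)^2\le2I+2Z$. Integrating this bound completes the proof.
\end{proof}

\subsection{Counting isotropic pairs}

By \eqref{eq:tensor}, the directional constraint in Lemma~\ref{lm:iso} is harmless at radius $r_H$, if $H$ is large. We transport this information to radius one by log-convexity.

\begin{proof}[Proof of Lemma~\ref{lm:iso}]
Let $\Theta(x,z)=\bE(1-z\cdot M_xz/\delta)_+$. It is bounded by the probability in the statement, and it is Lipschitz in $z$ with constant $2\sqrt{A/\delta}$. We use large parameters $H,S,H_1,A_0$ and a small parameter $\eta$, chosen in this order. With $s=S/d^2$ and $\bar a=g_s*a$, we define
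\[
\alpha(y,w)=\frac{b(y)}{\bar a(w)}\,\one\big(a(y)\le A_0\bar a(w)\big),\qquad c(y)=\int\alpha(y,w)\,\bar a(w)\,g_s(y-w)\,dw .
\]
Then $c\le b$. From \eqref{eq:LSI} and $t\log t\ge-1/e$ we get $\fint(b-c)\le(2S+1)/\log A_0$. It is enough to bound $G(0)$ from below, where
\[
G(h)=\fint dx\int dy\;k_h(x-y)\,\Theta(x,x-y)\,c(x)c(y).
\]
Let $G_*=\langle c,P_Hc\rangle$. Since $1-\Theta(x,z)\le\bE\,z\cdot M_xz/\delta$, Eqs.~\eqref{eq:pd} and \eqref{eq:tensor} give
\begin{equation}\label{eq:GH}
G(H)\ge G_*-\frac{CA}{\delta H}-o(1),\qquad G(2H)\le G_*+o(1),\qquad G_*\ge\Big(\fint c\Big)^2-o(1).
\end{equation}

We now introduce
\[
q_h(x,w)=\bE\big[\alpha(w+\sqrt sU,w)\,\one(|x-w-\sqrt sU|\le r_h)\big]\in[0,1]
\]
and the measure $\varpi$ defined by
\[
\int(\cdots)\,d\varpi=\frac1{V_d}\fint dw\;\bar a(w)\int_{|x-w|\le r_{H_1}}(\cdots)\;\Theta(x,x-w)\,c(x)\,dx .
\]
By \eqref{eq:pd}, its total mass is at most $Ce^{H_1}$. We insert the definition of $c(y)$ in $G(h)$ and use $\alpha(y,w)\bar a(w)\le a(y)$. The Lipschitz bound for $\Theta$ and \eqref{eq:move} show that
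\begin{equation}\label{eq:Gq}
\Big|G(h)-e^{-h}\int q_h\,d\varpi\Big|\le\frac{CS}{H_1-2H}+o(1),\qquad h\in\{0,H,2H\}.
\end{equation}
We claim that, outside a set of $\varpi$-measure $o(1)$,
\begin{equation}\label{eq:logconv}
q_H\le e^{2H^2/S}\sqrt{(q_0+2\eta)(q_{2H}+2\eta)}+2\eta .
\end{equation}

Fix $w$ and regard $\alpha$ as a function of $U$. It satisfies $0\le\alpha\le A_0$ and $\bE\alpha\le1$. For a subspace $V\subset\bR^d$, let $\alpha_V$ be the conditional expectation of $\alpha$ given the orthogonal projection of $U$ onto $V$. Starting from $V=\{0\}$, we add a vector $z$ to $V$ whenever $\bE(\alpha_{V+\bR z}-\alpha_V)^2>\eta^2$. Each such step increases $\bE\alpha_V^2\le A_0$ by more than $\eta^2$. We end with a subspace of dimension $n\le A_0/\eta^2$ such that
\begin{equation}\label{eq:reg}
\bE(\alpha_{V+\bR z}-\alpha_V)^2\le\eta^2\qquad\text{for all }z\in\bR^d .
\end{equation}

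Write $z=x-w=z_V+z_\perp$. The set of $|z|\le2$ with $|z_\perp|<1/2$ has volume at most $8^n2^{-d}V_{d-n}=o(\tau^{-2}V_d)$. Since $c\le\tau^2$, it suffices to prove \eqref{eq:logconv} when $|z_\perp|\ge1/2$. The event $|z-\sqrt sU|\le r_h$ can be written as
\[
z\cdot U\ge t_0-\frac h{\sqrt S}+\frac{\sqrt s}2\big(|U|^2-d\big)+O(1/d),\qquad t_0=\frac{|z|^2+sd-1}{2\sqrt s}.
\]
The last two terms tend to zero in probability, and $z\cdot U$ has density at most one. Omitting these terms thus changes $q_h$ by $o(1)$. The remaining event depends only on $z\cdot U$, so \eqref{eq:reg} allows us to replace $\alpha$ by $\alpha_V$. With $\Phi$ the standard normal distribution function, we find $|q_h-\tilde q_h|\le2\eta$, where
\[
\tilde q_h=\bE\Big[\alpha_V\,\Phi\Big(\frac{z_V\cdot U-t_0+h/\sqrt S}{|z_\perp|}\Big)\Big].
\]
The function $e^{t^2/2}\Phi(t)=(2\pi)^{-1/2}\int_0^\infty e^{tv-v^2/2}dv$ is log-convex. Hence $\Phi(t)^2\le e^{v^2}\Phi(t-v)\Phi(t+v)$ for all $t,v$. Cauchy--Schwarz gives $\tilde q_H\le e^{2H^2/S}(\tilde q_0\tilde q_{2H})^{1/2}$, which proves \eqref{eq:logconv}.

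We integrate \eqref{eq:logconv}, using Cauchy--Schwarz and \eqref{eq:Gq}. Given $H$, $S$ and $\eps>0$, we obtain, for $H_1$ large, $\eta$ small and $d$ large,
\[
G(H)\le e^{2H^2/S}\sqrt{(G(0)+\eps)(G(2H)+\eps)}+\eps .
\]
We insert \eqref{eq:GH}, with $H$ large and $S\gg H^2$. Since $G_*$ is bounded, it follows that $G(0)\ge G_*$ up to an arbitrarily small error. Choosing $A_0$ large makes $\fint c$ arbitrarily close to $\fint b$, and the lemma follows.
\end{proof}

\section{The Trial State}\label{sec:UB}

For the upper bound we use a Jastrow product, normalized one particle at a time.

\begin{prop}\label{prop:UB}
We have $E_N\le Nd^2(\gamma+o(1))$.
\end{prop}

\begin{proof}
Let $F_*\in C^2([0,\infty))$ satisfy $F_*(0)=0$, $F_*'(0)>0$, $0<F_*<1$ on $(0,K)$ and $F_*=1$ on $[K,\infty)$, for some $K$. By approximating $F$, we can make $e_*=\int F_*'^2e^hdh$ arbitrarily close to $1$. Constants in this proof may depend on $F_*$. On $\Lambda$, let $f(x)=F_*(d\log|x|)$ for $|x|>1$ and $f(x)=0$ otherwise. We set $\omega=1-f^2$ and
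\[
A_n(x)=\prod_{j\le n}f^2(x-x_j),\qquad Z_n=\fint A_n,\qquad\Psi^2=\prod_{n=0}^{N-1}\frac{A_n(x_{n+1})}{Z_n}.
\]
Then $\Psi\ge0$ is normalized, and $x_{n+1}$ has conditional density $A_n/Z_n$. By Lemma~\ref{lm:sub} a), whose proof works on $\Lambda^N$ as well, symmetrizing $\Psi^2$ does not increase the energy. Hence $E_N\le\cE(\Psi)$.

The unit balls around the particles cover at most a fraction $\gamma$ of $\Lambda$, and $\rho\int_{|x|>1}|\log f|\le C$. Jensen's inequality on the uncovered set gives $Z_n\ge1/C$ for every configuration.

\smallskip
{\it Step 1: reduction to a sum over pairs.} We write $\nabla_{x_i}\Psi=(B_i+R_i)\Psi$, with
\[
B_i=\sum_{j\ne i}\nabla\log f(x_i-x_j),\qquad R_i=-\frac12\sum_n\nabla_{x_i}\log Z_n .
\]
Since $f$ is radial, every unit vector $e$ satisfies
\[
|e\cdot\nabla_{x_i}Z_n|\le\fint|e\cdot\nabla f^2|\le d^{-1/2}\fint|\nabla f^2|\le C\sqrt d/N .
\]
Thus $|R_i|\le C\sqrt d$. Integration by parts, as in the Jackson--Feenberg identity \cite{JF}, gives $\bE\,B_i\cdot(B_i+R_i)=-\frac12\bE\operatorname{div}_{x_i}B_i$. Bounding $\bE\,R_i\cdot(B_i+R_i)$ by Cauchy--Schwarz, we find
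\begin{equation}\label{eq:JF}
(1-d^{-1/2})\,\cE(\Psi)\le d^2\,\bE\sum_{i<j}\frac W{f^2}(x_i-x_j)+CNd^{3/2},\qquad W=\frac{|\nabla f|^2-f\Delta f}{d^2}.
\end{equation}
The function $W$ is supported in $1\le|x|\le r_K$, with $|W|\le C$ and $\int W\le2e_*V_d$.

Let $W_1=W\one(|x|\le r_{K-\eps})$ and $I=V_d^{-1}\int W_1\le2e_*+C\eps$. Since $Z_n\ge1/C$, the part $W-W_1$ contributes at most $C\eps N$ to the expectation in \eqref{eq:JF}. In the remaining steps, constants may also depend on $\eps$. In particular, $|W_1|\le C\omega$.

\smallskip
{\it Step 2: homogeneity of $A_n$.} Let $v$ be radial and supported in $|x|\le r_K$, with $|v|\le C$. Then, uniformly in $p$,
\[
V_d^{-1}\,\hat v(p)=e^{-|p|^2/2d}\,V_d^{-1}\int v+o(1).
\]
Indeed, the region $|x|<1-d^{-1/2}$ is negligible, and one coordinate of a uniform point on the sphere of radius $\sqrt d$ converges to a standard Gaussian in total variation. We apply this to $\omega$, $W_1$ and $V_dk_0$. For
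\[
\delta_n=P_0(A_n-Z_n),\qquad e_n=\frac{\omega*(A_n-Z_n)}{V_dZ_n},\qquad e_n'=\frac{W_1*(A_n-Z_n)}{V_dZ_n},
\]
it gives $\|e_n\|+\|e_n'\|\le C\|\delta_n\|+o(1)$.

We have $A_{n+1}=A_n-A_n\,\omega(\cdot-x_{n+1})$. With $I_0=V_d^{-1}\int\omega$, it follows that
\begin{equation}\label{eq:Adrift}
\bE[A_{n+1}|\cF_n]=A_n-\frac\gamma NA_n(I_0+e_n).
\end{equation}
Therefore $\|\bE[\delta_{n+1}|\cF_n]\|\le(1+C/N)\|\delta_n\|+o(1)/N$. The conditional variance of $\delta_{n+1}$ is at most
\[
L^{-d}\int(k_0*\omega)^2\le\frac CN\,\bE\big(1-|X-X'|^2/4\big)_+^{d/2}=\frac{o(1)}N .
\]
Here $X,X'$ are independent and uniform in the ball of radius $r_K$. We used $V_d\,(k_0*k_0)(z)\le(1-|z|^2/4)_+^{d/2}$ and $\bP(|X-X'|<1/2)\le2^{-d}$. Since $\delta_0=0$, Gronwall's lemma gives $\max_n\bE\|\delta_n\|^2=o(1)$.

\smallskip
{\it Step 3: the sum over pairs.} Let
\[
T_n(x)=\sum_{j\le n}W_1(x-x_j)\prod_{l\le n,\;l\ne j}f^2(x-x_l).
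\]
We have $|T_n|\le C$, because $\sum_jt_j\prod_{l\ne j}(1-t_l)\le1$ for $t_j\in[0,1]$. Moreover,
\[
T_{n+1}=T_n-T_n\,\omega(\cdot-x_{n+1})+A_n\,W_1(\cdot-x_{n+1}).
\]
Set $X_n=\fint T_n-(n\gamma I/N)Z_n$. Then $X_0=0$, $|X_{n+1}-X_n|\le C/N$ and, with \eqref{eq:Adrift},
\[
\Big|\bE[X_{n+1}|\cF_n]-\Big(1-\frac{\gamma I_0}N\Big)X_n\Big|\le\frac CN\Big(\|e_n\|+\|e_n'\|+\frac1N\Big).
\]
Gronwall's lemma now gives $\max_n\bE X_n^2=o(1)$. The contribution of $W_1$ to the expectation in \eqref{eq:JF} is thus
\[
\sum_{n<N}\bE\,\frac{\fint T_n}{Z_n}=N\Big(\frac{\gamma I}2+o(1)\Big).
\]
We let $d\to\infty$, then $\eps\to0$, and finally $e_*\to1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The ground state energy}

Let $\cE(\Psi)\le Nd^2$, and let $\ph_n$ be as in Prop.~\ref{prop:trunc}. Conditionally on $\cF_n$, we apply Prop.~\ref{prop:two} with $\ph=\ph_n$, and with $\psi(\cdot,y)$ equal to $\ph_{n+1}$ for $x_{n+1}=y$. We denote this function by $\psi_n$ and the resulting $\cF_n$-measurable quantities by $\cA_n,\cB_n$. By part a), there is $\eta_d\to0$ such that
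\[
R_n=\cA_n+\cB_n-\Big(\fint a_n\Big)^2+\eta_d\ge0 .
\]
The conditional density of $x_{n+1}$ is $p_n\ge a_n$. Hence the $n$-th term in \eqref{eq:kin} is at least $(\gamma d^2/N)\,\bE\cA_n$, and \eqref{eq:hell} gives $\sum_n\bE\cB_n=o(N)$. Since $\bE(\fint a_n)^2\ge\mu^2\ge1-2(1-\mu)$, we obtain
\begin{equation}\label{eq:LB}
\frac{\cE(\Psi)}{Nd^2}\ge\gamma+(\beta-2\gamma)(1-\mu)+\frac\gamma N\sum_{n<m}\bE R_n-o(1).
\end{equation}
Together with Prop.~\ref{prop:UB}, this proves \eqref{eq:EN}.

\subsection{The neighbors of a particle}

From now on, $\cE(\Psi)=Nd^2(\gamma+o(1))$. We write $x=x_N$, and we regard the other particles, with their periodic images, as points of $\bR^d$.

\begin{lemma}\label{lm:poisson}
One can mark some of the particles $x_1,\dots,x_{N-1}$, using only their positions and independent auxiliary randomness, so that the following holds.
\begin{enumerate}[i)]
\item The points $d\log|x-x_j|$, with $j$ marked, converge in law to a Poisson process on $\bR$ with intensity $\gamma F(h)^2e^hdh$.
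\item For every $K$, the largest value of $|(x-x_i)\cdot(x-x_j)|$, over distinct marked particles within distance $r_K$ of $x$, tends to zero in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:LB}, $\mu\to1$ and $\sum_n\bE R_n=o(N)$. Call the step $n<m$ \emph{good} if
\[
\cA_n\le1+\eta_d',\qquad\cB_n\le\eta_d',\qquad\fint a_n\ge1-\eta_d' .
\]
If $\eta_d'\to0$ slowly enough, the expected number of steps that are not good is $o(N)$. Prop.~\ref{prop:two} b) applies to every sequence of good steps, so \eqref{eq:b1} and \eqref{eq:b2} hold uniformly over them. If step $n$ is good, we mark $x_{n+1}$ with probability $(a_n/p_n)(x_{n+1})$. No other particles are marked.

Let $\bE'$ denote expectation with the additional weight $(a_m/p_m)(x)\le1$. Since $\mu\to1$, it suffices to prove the claims for $\bE'$. Let $\Theta_n(x,y)$ depend on $x_1,\dots,x_n$ and their marks, and vanish for $|x-y|>2$. Because $a_n$ is a martingale,
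\begin{equation}\label{eq:comp}
\bE'\big[\one(n+1\text{ marked})\,\Theta_n(x,x_{n+1})\big]=\frac\gamma N\,\bE\Big[\frac{\one(n\text{ good})}{V_d}\fint dx\int dy\;\Theta_n\,\psi_n^2\,a_n(y)\Big].
\end{equation}

Let $\vartheta\in C_c(\bR)$ with $0\le\vartheta\le1$, and put $I=\int\vartheta F^2e^hdh$. Let $\Pi_n$ be the product of $1-\vartheta(d\log|x-x_j|)$ over the marked $j\le n$. By \eqref{eq:comp} and \eqref{eq:b1},
\[
\sum_{n<m}\Big|\bE'\Pi_{n+1}-\Big(1-\frac{\gamma I}N\Big)\bE'\Pi_n\Big|=o(1).
\]
Thus $\bE'\Pi_m\to e^{-\gamma I}$. This is convergence of the Laplace functionals, and it proves i).

For ii), fix $n_*\in\mathbb N$. For $|x-y|\le r_K$, let $\Theta_n(x,y)$ be the sum of $((x-y)\cdot(x-x_j))^2$ over the first $n_*$ marked $j\le n$ with $|x-x_j|\le r_K$, or over all of them if there are fewer. Set $\Theta_n=0$ otherwise. By \eqref{eq:b2}, the sum of \eqref{eq:comp} over $n$ is $o(1)$. By i), the probability of more than $n_*$ marked particles within distance $r_K$ is small if $n_*$ is large. This proves ii).
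\end{proof}

\subsection{The momentum distribution}

Fix $S>0$ and let $s=S/d^2$. The sum on the left side of \eqref{eq:mom}, divided by $N$, equals $\|g_s*\Psi\|^2$, with the convolution acting on $x$. Let $w=x+\sqrt sU$, with $U$ independent of everything else. For marked $j$, we set
\[
h_j=\frac d2\big(|x-x_j|^2-1\big),\qquad h_j'=\frac d2\big(|w-x_j|^2-1\big)=h_j+\sqrt S\,(x-x_j)\cdot U+\frac{S|U|^2}{2d}.
\]
On bounded sets, $h_j$ differs from $d\log|x-x_j|$ by $o(1)$. Lemma~\ref{lm:poisson} shows that, for every $K$, the pairs $(h_j,h_j')$ with $h_j\le K$ converge in law. In the limit, the $h_j$ form the Poisson process of that lemma, and $h_j'-h_j$ are independent copies of a normal variable $G$ with mean $S/2$ and variance $S$.

\smallskip
{\it Step 1: the particles close to $w$.} Let $\cJ$ be the set of marked $j$ with $h_j'\le K_1$. It depends on $w$ and on the other particles, but not on $x$. We claim that $|\cJ|$ and $\max_{j\in\cJ}h_j$ are tight.

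Consider the reference law in which $x$ is resampled as $w+\sqrt sU'$. Under this law, as in \eqref{eq:move}, each $j\in\cJ$ has $h_j>K$ with conditional probability at most $C_S/(K-K_1)$. By \eqref{eq:LSI}, the true law has relative entropy at most $2S$ with respect to the reference law. An event of reference probability $\eps$ therefore has true probability at most $(2S+1)/\log(1/\eps)$. It follows that, for large $K$, with high probability at least half of the $j\in\cJ$ satisfy $h_j\le K$. By Lemma~\ref{lm:poisson} i), $|\cJ|$ is tight. The same comparison and a union bound now give tightness of $\max_{j\in\cJ}h_j$.

Consequently, the pairs $(h_j,h_j')$ with $j\in\cJ$ converge in law to the corresponding part of the limiting process. Both families $(x-x_j)_{j\in\cJ}$ and $(w-x_j)_{j\in\cJ}$ are asymptotically orthonormal, since $|x-w|\to0$ in probability.

\smallskip
{\it Step 2: the local form of $\Psi$.} Let $\ell\in C^2(\bR)$ be concave, with $\ell=0$ for large $h$, $\ell'$ bounded, and $\ell'\le F'/F$ on $(0,\infty)$. Then $F\le e^\ell\le1$. Since $F'/F$ is decreasing, we can later let $\ell'$ increase to $F'/F$ on $(0,\infty)$, so that $e^\ell\to F$ pointwise on $\bR$. We define, as functions of $x$,
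\[
\Xi=\exp\sum_{j\in\cJ}\ell(h_j),\qquad B=\nabla\log\Xi=d\sum_{j\in\cJ}\ell'(h_j)(x-x_j).
\]
Let $\Omega=\{|\cJ|\le n_*\}$, and let $\cI$ be the integral of
\[
\frac{\one_\Omega}{d^2}\int|\nabla_x\Psi-B\Psi|^2\,g_s(x-w)\,dx
\]
over $w,x_1,\dots,x_{N-1}\in\Lambda$ and the auxiliary randomness. Integration by parts gives
\[
\cI\le\frac{\cE(\Psi)}{Nd^2}+\bE\Big[\frac{\one_\Omega}{d^2}\Big(|B|^2+\operatorname{div}B+\frac{B\cdot(w-x)}s\Big)\Big].
\]
We have $\ell'\ge0$, $\ell''\le0$ and $d\,(x-x_j)\cdot(w-x)\le h_j'-h_j\le K_1$. Hence the random variable in the last expectation is bounded above, uniformly in $d$. By Step 1, it converges in law to
\[
\one_\Omega\sum_{j:\,h_j'\le K_1}\Big((\ell'^2+\ell''+\ell')(h_j)+\ell'(h_j)\,\frac{h_j'-h_j-S/2}S\Big).
\]
We let $d\to\infty$, then $n_*\to\infty$, then $K_1\to\infty$. Fatou's lemma, dominated convergence and $\int_0^\infty F'^2e^h=1$ yield
\begin{equation}\label{eq:I}
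\limsup\cI\le\gamma+\gamma\int_0^\infty(\ell'^2+\ell''+\ell')F^2e^hdh=\gamma\int_0^\infty(F'-\ell'F)^2e^hdh .
\end{equation}
The right side tends to zero as $\ell'\uparrow F'/F$.

Let $\langle\cdot,\cdot\rangle_w$ and $\|\cdot\|_w$ refer to $L^2(\bR^d,g_s(x-w)dx)$, and let $\Psi_0$ be the orthogonal projection of $\Psi$ onto $\mathbb C\,\Xi$ in this space. On $\Omega$, by concavity of $\ell$, the Hessian of $-\log(\Xi^2g_s(x-w))$ is at least $1/s-2n_*d\|\ell'\|_\infty\ge1/(2s)$. The Brascamp--Lieb inequality \cite{BL} states that a probability measure $e^{-V}dx$ with $\operatorname{Hess}V\ge\kappa>0$ satisfies $\Var(v)\le\kappa^{-1}\bE|\nabla v|^2$. Applied to $v=\Psi/\Xi$, it gives
\[
\|\Psi-\Psi_0\|_w^2\le2s\,\|\nabla_x\Psi-B\Psi\|_w^2 .
\]
With $\varrho=\langle1,\Xi\rangle_w^2/\|\Xi\|_w^2\in[0,1]$, we have $|\langle1,\Psi_0\rangle_w|^2=\varrho\|\Psi_0\|_w^2$. Therefore
\[
\Big||\langle1,\Psi\rangle_w|^2-\varrho\|\Psi\|_w^2\Big|\le3\|\Psi\|_w\|\Psi-\Psi_0\|_w .
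\]
Now $\langle1,\Psi\rangle_w=(g_s*\Psi)(w)$, and $\|\Psi\|_w^2$ is the joint density of $x_1,\dots,x_{N-1}$ and $w$. Integration gives
\begin{equation}\label{eq:overlap}
\Big|\|g_s*\Psi\|^2-\bE\varrho\Big|\le3\sqrt{2S\,\cI}+\bP(\Omega^c).
\end{equation}

\smallskip
{\it Step 3: evaluation of $\bE\varrho$.} The vectors $w-x_j$, $j\in\cJ$, are asymptotically orthonormal. Hence the Gaussian integrals in $\varrho$ factorize in the limit, and
\[
\varrho-\prod_{j\in\cJ}r(h_j')\to0\quad\text{in probability},\qquad r(h)=\frac{(\bE\,e^{\ell(h+G)})^2}{\bE\,e^{2\ell(h+G)}} .
\]
The density $\phi$ of $G$ satisfies $\phi(-t)=e^{-t}\phi(t)$. The limiting points $h_j'$ therefore form a Poisson process with intensity $\gamma\,\bE F^2(h+G)\,e^hdh$, and
\[
\lim_{K_1\to\infty}\lim_{d\to\infty}\bE\varrho=\exp\Big(-\gamma\int(1-r(h))\,\bE F^2(h+G)\,e^hdh\Big).
\]
Since $F\le e^\ell\le1$, the integrand is bounded by the integrable function $e^h\,\bE(1-F)^2(h+G)$. We let $\ell'\uparrow F'/F$. From \eqref{eq:I} and \eqref{eq:overlap}, we conclude that
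\[
\lim_{d\to\infty}\|g_s*\Psi\|^2=\exp\Big(-\gamma\int\Var\big((1-F)(h+G)\big)\,e^hdh\Big).
\]

The function $e^{h/2}(1-F(h))=e^{-|h|/2}$ has Fourier transform $(t^2+1/4)^{-1}$. The function $e^{h/2}\,\bE(1-F)(h+G)$ is $e^{-S/8}$ times its convolution with a centered Gaussian of variance $S$. Using $\bE e^{-G}=1$ and Plancherel's theorem, we obtain \eqref{eq:mom}.

The right side of \eqref{eq:mom} is the Laplace transform of a compound Poisson law. Its jumps $t^2+1/4$ are almost surely larger than $1/4$, and their total intensity is $\frac\gamma{2\pi}\int(t^2+1/4)^{-2}dt=2\gamma$. The continuity theorem for Laplace transforms gives \eqref{eq:atom}. This completes the proof of Theorem~\ref{thm:main}. \qed

\appendix

\section{Properties of Ball Averages}\label{app}

\begin{proof}[Proof of Lemma~\ref{lm:ball}]
Let $J_\kappa$ be the Bessel function of order $\kappa$. We set $j_\kappa(t)=\Gamma(\kappa+1)(2/t)^\kappa J_\kappa(t)$ and $\nu=d/2$. The Fourier transform of $k_h$ is $j_\nu(r_h|p|)$. Since $j_\kappa'(t)=-t\,j_{\kappa+1}(t)/(2\kappa+2)$, the Fourier transform of $z\otimes z\,k_h(z)$ is
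\begin{equation}\label{eq:symbol}
\frac{r_h^2}{d+2}\,j_{\nu+1}(r_h|p|)\,\mathrm{Id}-\frac{r_h^4\;p\otimes p}{(d+2)(d+4)}\,j_{\nu+2}(r_h|p|).
\end{equation}

We use the following classical facts \cite{W}, for $\kappa\ge1$. The functions $J_\kappa$ and $J_\kappa'$ are positive on $(0,\kappa]$. We have $|J_\kappa|\le1$ and $J_\kappa(\kappa)\ge c\kappa^{-1/3}$. Finally, $j_\kappa(t)=\prod_i(1-t^2/z_i^2)$, where the positive zeros $z_i$ satisfy $\sum_iz_i^{-2}=1/(4\kappa+4)$. The product formula gives
\begin{equation}\label{eq:ratio}
0<j_\nu(t')\le j_\nu(t)\exp\Big(-\frac{t'^2-t^2}{2d+4}\Big),\qquad0\le t\le t'\le\nu .
\end{equation}
The recurrence $J_\kappa=(\kappa+1)J_{\kappa+1}/t+J_{\kappa+1}'$ gives $0<j_{\nu+1}\le2j_\nu$ and $0<j_{\nu+2}\le4j_\nu$ on $[0,\nu]$. For $t\ge\nu$,
\begin{equation}\label{eq:tail}
|j_\nu(t)|+|j_{\nu+1}(t)|+(t/d)^2|j_{\nu+2}(t)|\le C\,\Gamma(\nu+1)(2/\nu)^\nu\le Cd^{1/3}j_\nu(\nu).
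\end{equation}

Fix $\sqrt\beta<\theta_1<\theta_2<1/2$ and define $\tau^{-2}=j_\nu(\theta_1d)$. By Stirling's formula, $1\le\tau^2\le1/j_\nu(\nu)\le C(e/2)^{d/2}$. By \eqref{eq:ratio}, we have $j_\nu\ge e^{cd}\tau^{-2}$ on $[0,\sqrt\lambda]$. The bounds above also show that the left side of \eqref{eq:tail} is at most $e^{-cd}\tau^{-2}$ for all $t\ge\theta_2d$. In particular, $j_\nu\ge-\tau^{-2}$ everywhere. This proves i).

For ii), note that every function bounded in absolute value by $a$ has squared norm at most $\tau^2$. In all bilinear expressions below, momenta $|p|>\theta_2d$ therefore contribute $o(1)$. For $|p|\le\theta_2d$ and fixed $h\ge0$, the multiplier $j_\nu(r_h|p|)$ is positive and decreasing in $h$, and it equals one at $p=0$. This proves \eqref{eq:pd}. It also shows that
\[
\sum_{0<|p|\le\theta_2d}|\hat b(p)|^2j_\nu(|p|)=\sigma(b)^2+o(1),\qquad\sum_{|p|\le\theta_2d}|\hat T(p)|^2j_\nu(|p|)\le C_0+o(1),
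\]
for every scalar or matrix valued function $T$ with $|T|\le a$. For matrices, $|\cdot|$ is the Hilbert--Schmidt norm. Taking $T=a\operatorname{sign}(P_hb-\fint b)$ and using Cauchy--Schwarz, we get \eqref{eq:flat}.

For \eqref{eq:tensor} we take $T=a\,e\otimes e$, where $e(x)$ is a unit eigenvector for the largest eigenvalue of the matrix appearing there. The first term of \eqref{eq:symbol} contributes $O(1/d)$. The second term vanishes at $p=0$. By \eqref{eq:ratio} and $r_h^2-1\ge2h/d$, its norm for $|p|\le\theta_2d$ is at most
\[
C\,\frac{|p|^2}{d^2}\exp\Big(-\frac{h|p|^2}{d(d+2)}\Big)\,j_\nu(|p|)\le\frac Ch\,j_\nu(|p|).
\]
Cauchy--Schwarz now gives \eqref{eq:tensor}.
\end{proof}

\end{document}
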